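\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Sym}{\mathbb{S}_2}
\newcommand{\cupp}{\smallsmile}

\title[A short proof of the characterization of cup-$i$ products]
{A short proof of the axiomatic characterization of Steenrod's cup-$i$ products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Medina-Mardones' theorem that
Steenrod's cup-$i$ construction is, up to isomorphism, the only one that is
non-zero, irreducible, and free. We regard an irreducible construction as a
function on words in three letters subject to two linear rules. Existence is
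then a telescoping sum, and uniqueness follows by examining a shortest
counterexample.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Steenrod \cite{St} defined his squaring operations by means of explicit products
$\cupp_0,\cupp_1,\cupp_2,\dots$ on mod $2$ cochains, each of which measures the
failure of the previous one to be commutative. Many families of products induce
the same operations in cohomology. Medina-Mardones \cite{MM} showed that three
axioms nevertheless single out Steenrod's family, up to reversing the order of
the arguments in each product.

The uniqueness proof in \cite{MM} models the chains of a simplex by a Koszul
complex with a Hopf algebra structure and determines the largest irreducible
subcomplex of its tensor square. It also uses a lemma recovering a free
coproduct, up to transposing summands, from its symmetrization. These tools
enter three inductions, each comparing several consecutive products. For
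existence, \cite{MM} relies on \cite[Theorem~10]{MM23}.

In this note we prove the whole theorem directly from the definitions. We label
each vertex of a simplex by $L$, $R$, or $B$, according to whether it belongs to
the left factor, the right factor, or both. An irreducible construction becomes
a function $c$ on words, and its defining identity splits into two rules. The
first is
\[
c(uLv)+c(uRv)=c(uv),
\]
and it involves only one product at a time. Together with freeness, it rules
out a first deviation from Steenrod's formula at any word having two or more
letters other than $B$. The second rule is needed only to settle the remaining
words, and for this we evaluate it on $B^kL$ and $B^pLRB^q$. None of the tools
listed above is required, and the proof invokes no result from the literature.

\subsection*{Related work}

The theorem is due to Medina-Mardones, and his is the only earlier proof we know
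of. We borrow the following from it. The rule displayed above and its
consequence $c(uLRv)=c(uRLv)$ appear, in other notation, in the proof of
\cite[Theorem~5.8]{MM}, a side result that is not applied there to the main
theorem. We keep the division into three cases of \cite[\S7]{MM}, and our third
case condenses the ``basic moves'' of \cite[Theorem~5.6]{MM} and the count of
summands in \cite[\S7.3]{MM}. Our treatment of degeneracies is that of
\cite[Theorem~4.2]{MM}. Our contribution is to base the entire argument on the
rule above, to dispose of the first two cases with one evaluation each, and to
obtain existence from the same rule.

Gonz\'alez-D\'iaz and Real \cite{GR} encoded the summands of Steenrod's formula
by binary words. Laplante-Anfossi and Williams \cite{LW} view such summands as
faces of a cube, which amounts to a three-letter encoding, and describe them by
the parity condition we use in Section~\ref{s:existence}. Using zonotopal
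tilings, they prove Steenrod's coboundary formula and a related uniqueness
theorem with different hypotheses. Telescoping arguments for cup-$i$ products
on cubical lattices can be found in \cite{CT}.

\subsection*{Outline}

Section~\ref{s:statement} recalls the definitions and states the theorem, and
Section~\ref{s:words} translates them into words. We prove existence in
Section~\ref{s:existence} and uniqueness in Section~\ref{s:proof}.

\section{Cup-\texorpdfstring{$i$}{i} constructions}\label{s:statement}

For a semi-simplicial set $X$, let $C^p(X)$ be the space of functions
$X_p\to\F$, and let $\delta$ be the coboundary. We extend a $p$-cochain by zero
to simplices of other dimensions.

The simplices of the standard semi-simplicial simplex $\Delta^n$ are the
non-empty subsets of $[n]=\{0,\dots,n\}$. We identify each of them with its
indicator cochain, so that $\delta x=\sum_{j\notin x}(x\cup\{j\})$. If
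$\sigma\in X_n$, then $\sigma|x$ denotes the face of $\sigma$ spanned by the
vertices in $x$.

\subsection{Cup-\texorpdfstring{$i$}{i} products}

A \emph{semi-simplicial cup-$i$ construction} is a family of bilinear maps
\[
\cupp_i\colon C^p(X)\times C^q(X)\to C^{p+q-i}(X),\qquad i\geq0,
\]
natural in $X$, such that
\begin{equation}\label{e:cup}
\delta(\alpha\cupp_i\beta)+\delta\alpha\cupp_i\beta+\alpha\cupp_i\delta\beta
=\alpha\cupp_{i-1}\beta+\beta\cupp_{i-1}\alpha,
\end{equation}
where $\cupp_{-1}=0$. Equivalently, it is a natural chain map
$W\otimes_{\F[\Sym]}C(X)^{\otimes2}\to C(X)$, where $\Sym=\{1,T\}$ and $W$ is
the free resolution of $\F$ with generators $e_0,e_1,\dots$ and differential
$e_i\mapsto(1+T)e_{i-1}$.

To \emph{transpose} $\cupp_i$ is to replace it by
$(\alpha,\beta)\mapsto\beta\cupp_i\alpha$, which preserves \eqref{e:cup}. Two
constructions are \emph{isomorphic} if they differ by an automorphism of $W$.
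The units of $\F[\Sym]$ are $1$ and $T$, so this means that one is obtained from
the other by transposing $\cupp_i$ for all $i$ in some set.

The normalized cochains of a simplicial set are the cochains of its underlying
semi-simplicial set that vanish on degenerate simplices. A construction is
\emph{simplicial} if its products restrict to normalized cochains. The
restricted products are then natural for simplicial maps.

\subsection{Axioms}

In the following conditions $x$, $y$, $z$ range over the simplices of the
standard simplices. A construction is
\begin{itemize}
\item \emph{non-zero} if its products are not all zero;
\item \emph{irreducible} if $(x\cupp_iy)(z)=0$ whenever $x$ and $y$ lie in a
common proper face of $z$;
\item \emph{free} if $x\cupp_iy=y\cupp_ix$ implies $x\cupp_iy=0$, except when
$\dim x=\dim y=i$.
\end{itemize}
These properties, and that of being simplicial, are invariant under isomorphism.

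\begin{remark*}
In \cite[\S2.2]{MM} the last two axioms are phrased in a semi-simplicial set
$X$, but they are used in their form on standard simplices
\cite[Lemma~3.7]{MM}, as here. They cannot be demanded of every $X$: if $X$ has
one simplex in each dimension, the Alexander--Whitney square of the edge is the
triangle, so Steenrod's own products would violate both. For uniqueness, our
reading is the weaker hypothesis.
\end{remark*}

\subsection{Main Theorem}

\textit{Up to isomorphism, exactly one semi-simplicial cup-$i$ construction is
non-zero, irreducible, and free, namely Steenrod's. This construction is
simplicial.}

\section{Reformulation}\label{s:words}

\subsection{Words}

We consider finite, possibly empty, words in the letters $L$, $R$, $B$. The
\emph{mirror} $\bar w$ of a word $w$ is obtained by exchanging $L$ and $R$,
keeping the order of the letters.

Given simplices $x$ and $y$ of $\Delta^n$, list the vertices of $x\cup y$ in
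increasing order, and write $L$ for those only in $x$, $R$ for those only in
$y$, and $B$ for those in both. Call the resulting word $w(x,y)$. Then
$w(y,x)$ is its mirror. The pairs with $x\cup y=[n]$ correspond bijectively to
the words of length $n+1$ other than $L^{n+1}$ and $R^{n+1}$, and we write
$(x_w,y_w)$ for the pair corresponding to $w$.

A \emph{coefficient function} is a function $c$ from words to $\F$ that vanishes
on words containing no $B$. Its \emph{associated products} are defined on
$\sigma\in X_n$ by
\begin{equation}\label{e:formula}
(\alpha\cupp_i\beta)(\sigma)=\sum_w c(w)\,\alpha(\sigma|x_w)\,\beta(\sigma|y_w),
\end{equation}
where $w$ runs over the words of length $n+1$ with exactly $i+1$ letters $B$.
These products are bilinear, natural, and of the required degree. On a standard
simplex they are given, for every $i\geq-1$, by
\begin{equation}\label{e:basis}
x\cupp_iy=
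\begin{cases}
c\big(w(x,y)\big)\cdot(x\cup y)&\text{if }|x\cap y|=i+1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, they are irreducible and they determine $c$. Transposing
$\cupp_i$ replaces $c(w)$ by $c(\bar w)$ on the words with $i+1$ letters $B$.

\begin{lemma}\label{l:words}
The irreducible cup-$i$ constructions are exactly the products associated to the
coefficient functions $c$ that satisfy the \emph{deletion rule}
\begin{equation}\label{D}\tag{D}
c(uLv)+c(uRv)=c(uv)
\end{equation}
for all words $u$ and $v$, and the \emph{substitution rule}
\begin{equation}\label{S}\tag{S}
\sum_{\substack{w=uav\\ a\in\{L,R\}}}c(uBv)=c(w)+c(\bar w)
\end{equation}
for every word $w$ not of the form $L^m$ or $R^m$ with $m\geq0$. Such a
construction is free if and only if
\begin{equation}\label{F}\tag{F}
c(w)\,c(\bar w)=0
\end{equation}
for every word $w$ that is not a power of $B$.
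\end{lemma}

\begin{proof}
Take an irreducible construction and $\sigma\in X_n$. Naturality for the map
$\Delta^n\to X$ classifying $\sigma$ gives
\[
(\alpha\cupp_i\beta)(\sigma)
=\sum_{x,y}\alpha(\sigma|x)\,\beta(\sigma|y)\,(x\cupp_iy)([n]).
\]
A pair $(x,y)$ can contribute only if $x\cup y=[n]$, by irreducibility, and
$\dim x+\dim y-i=n$, which then says that $|x\cap y|=i+1$. So \eqref{e:formula}
holds with $c(w)=(x_w\cupp_iy_w)([n])$ for words with $i+1$ letters $B$.

Now let $c$ be any coefficient function. By naturality and bilinearity, its
products satisfy \eqref{e:cup} if and only if the two sides agree on $[n]$
whenever $\alpha=x$ and $\beta=y$ are simplices of some $\Delta^n$. Put
$w=w(x,y)$ and $k=|x\cap y|$. We evaluate all terms using \eqref{e:basis}.
\begin{itemize}
\item If $x\cup y$ misses two or more vertices, every term vanishes.

\item If $x\cup y$ misses only the vertex $j$, write $w=uv$ with $u$ of length
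$j$. Every term vanishes unless $i=k-1$. In that case the terms on the left are
$c(uv)$, $c(uLv)$, and $c(uRv)$, and the right side is $0$. We obtain \eqref{D}
for all $u,v$ such that $uv$ contains a $B$. For other $u,v$ it reads $0=0$.

\item If $x\cup y=[n]$, then $\delta(x\cupp_iy)=0$, and the other terms vanish
unless $i=k$. Adding a vertex to $x$ turns an $R$ into a $B$, and adding one to
$y$ turns an $L$ into a $B$. So for $i=k$ we obtain \eqref{S}.
\end{itemize}

Finally, $x\cupp_iy$ and $y\cupp_ix$ both vanish unless $|x\cap y|=i+1$, in
which case they are $c(w)$ and $c(\bar w)$ times $x\cup y$. The exception
$\dim x=\dim y=i$ then means that $x=y$, that is, $w=B^{i+1}$. Hence freeness is
equivalent to \eqref{F}.
\end{proof}

\section{Existence}\label{s:existence}

\subsection{Steenrod's construction}

Set $s(w)=1$ if $w$ contains a $B$, every $L$ in $w$ is preceded by an even
number of $B$'s, and every $R$ by an odd number. Set $s(w)=0$ otherwise. Thus
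$s$ is supported on the words
\[
L\cdots L\;B\;R\cdots R\;B\;L\cdots L\;B\;\cdots,
\]
where the runs may be empty, and there is exactly one such word for each length
and each non-empty set of positions for the $B$'s. If these positions are
$p_1<\dots<p_{i+1}$, then
\[
x_w=[0,p_1]\cup[p_2,p_3]\cup\cdots,\qquad
y_w=[p_1,p_2]\cup[p_3,p_4]\cup\cdots.
\]
So for $c=s$, equation \eqref{e:formula} is Steenrod's formula \cite{St} modulo
$2$.

\begin{theorem}\label{t:existence}
The products associated to $s$ form a cup-$i$ construction that is non-zero,
irreducible, free, and simplicial.
\end{theorem}

\begin{proof}
We have $s(B)=1$. Condition \eqref{F} holds because $w$ and $\bar w$ have their
$B$'s in the same positions. Rule \eqref{D} holds because exactly one of $L$ and
$R$ is allowed after $u$, and inserting it does not affect the condition on the
other letters.

To prove \eqref{S}, we slide an extra $B$ across $w$. Suppose that $w=uav$ for a
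letter $a$. If $a\in\{L,R\}$, then $s(uBav)=s(u\bar aBv)$ by the definition of
$s$, so \eqref{D} gives
\[
s(uBav)+s(uaBv)=s(uBv).
\]
If $a=B$, the left side is $0$. Summing over all positions of $w$, the left
sides telescope, and we get
\[
s(Bw)+s(wB)=\sum_{\substack{w=uav\\ a\in\{L,R\}}}s(uBv).
\]
Moreover, $s(Bw)=s(\bar w)$ and $s(wB)=s(w)$. This is immediate if $w$ contains
a $B$, and all four values are $0$ if $w$ contains both $L$ and $R$ but no $B$.
This proves \eqref{S}, so Lemma~\ref{l:words} applies.

It remains to treat degeneracies. Let $\sigma$ lie in the image of the $j$th
degeneracy map of a simplicial set, so that $\sigma|x$ is degenerate whenever
$j,j+1\in x$. If $s(w)=1$, then no $L$ in $w$ is adjacent to an $R$, so $x_w$ or
$y_w$ contains both $j$ and $j+1$. Hence every summand of \eqref{e:formula}
vanishes when $\alpha$ and $\beta$ are normalized.
\end{proof}

\section{Main proof}\label{s:proof}

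Let $c$ be the coefficient function of a non-zero, irreducible, and free
construction, so that \eqref{D}, \eqref{S}, and \eqref{F} hold. Put $t=c(B)$. We
show that $c=ts$ after transposing some of the products. The \emph{weight} of a
word is its number of letters other than $B$.

\subsection{Weight zero}

For $k\geq1$, rule \eqref{S} for the word $B^kL$, followed by \eqref{D}, gives
\[
c(B^{k+1})=c(B^kL)+c(B^kR)=c(B^k).
\]
Hence $c(B^k)=t=t\,s(B^k)$ for all $k\geq1$.

\subsection{Weight one}

Fix $k\geq1$. The values $c(LB^k)$ and $c(RB^k)$ have sum $t$ by \eqref{D} and
product $0$ by \eqref{F}, so one of them equals $t$. Transposing $\cupp_{k-1}$
if necessary, we may assume that $c(LB^k)=t$. This affects only words with $k$
letters $B$ and does not change $c(B^k)$, so we can arrange it for all $k$ at
once.

By \eqref{D}, both $c(uLRv)$ and $c(uRLv)$ equal $c(uRv)+c(uRRv)$. The right
side of \eqref{S} therefore vanishes for $w=B^pLRB^q$, where $p,q\geq0$, leaving
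\[
c(B^pLB^{q+1})=c(B^{p+1}RB^q)=t+c(B^{p+1}LB^q),
\]
where the second equality is \eqref{D}. So the value of $c$ changes by $t$ each
time the $L$ moves one step to the right. Starting from $c(LB^k)=t$, and using
\eqref{D} once more, we find for $0\leq p\leq k$ that
\[
c(B^pLB^{k-p})=(p+1)\,t,\qquad c(B^pRB^{k-p})=p\,t.
\]
These are the values of $ts$.

\subsection{Weight at least two}

The function $f=c+ts$ satisfies \eqref{D}. Suppose that $f\neq0$, and let $w$ be
a shortest word with $f(w)=1$. It contains a $B$ and, by the previous two cases,
has weight $m\geq2$. Let $Q$ be the set of the $2^m$ words having the same
length as $w$ and their $B$'s in the same positions.

If $uLv\in Q$, then $f(uLv)+f(uRv)=f(uv)=0$, since $uv$ is shorter than $w$.
Changing one letter at a time, we see that $f=1$ on all of $Q$. Now $Q$ consists
of $2^{m-1}\geq2$ pairs of mirror words, and $s$ is non-zero on only one word of
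$Q$. So $s$ vanishes on both words of some pair. On that pair $c=f=1$,
contradicting \eqref{F}.

Therefore $c=ts$. The construction is non-zero, so $t=1$ and $c=s$. Together
with Theorem~\ref{t:existence}, this proves the Main Theorem. \qed

\end{document}
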